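\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\apt}{\mathfrak{a}}
\newcommand{\la}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bv}{\mathbf V}
\newcommand{\bla}{\boldsymbol{\mathfrak g}}
\newcommand{\bg}{\mathbf G}
\newcommand{\aff}{\mathbf A}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Paving equivalued affine Springer fibers by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a connected reductive group $G$ over an algebraically closed field $k$,
with Lie algebra $\la$. Choose a maximal torus $A$, with normalizer $N$ and
Weyl group $W$, and put $\apt=X_*(A)\otimes\mathbf R$. Put
$F=k((\epsilon))$, $\oo=k[[\epsilon]]$, $\bg=G(F)$ and
$\bla=\la\otimes_kF$. Attached to a point $y\in\apt$ are a connected
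parahoric subgroup $\bg_y$, its Lie algebra $\bla_y$, and the ind-scheme
$\mathcal F_y=\bg/\bg_y$. Following Kazhdan and Lusztig \cite{KL}, one
associates to $u\in\bla$ the affine Springer fiber
\[
\mathcal F_y(u)=\{g\in\mathcal F_y:\Ad(g^{-1})u\in\bla_y\},
\]
which we take with its reduced structure.

Suppose that $u$ lies in the Lie algebra $\mathfrak t$ of a maximal
$F$-torus $T$. For a character $\lambda$ of $T$ over $\bar F$ we abbreviate
$d\lambda(u)$ to $\lambda(u)$, and we measure it with the valuation for
which $\val\epsilon=1$. The element $u$ is \emph{integral} if
$\val\lambda(u)\ge0$ for all $\lambda$. It is \emph{equivalued} of valuation
$s\in\mathbf Q$ if $\val\lambda(u)\ge s$ for all $\lambda$, with equality
whenever $\lambda$ is a root. We call $T$ \emph{tame} if it splits over
$k((\epsilon^{1/l}))$ for some $l$ invertible in $k$. The Galois group of
the splitting field of $T$ embeds in $W$, so every $T$ is tame when $|W|$ is
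invertible in~$k$.

By an \emph{iterated affine space bundle} we mean a finite composition of
torsors under vector bundles. A \emph{Hessenberg paving} presents an
ind-scheme as the union of closed subschemes $Y_0\subset Y_1\subset\cdots$
in such a way that each $Y_i\setminus Y_{i-1}$ is a disjoint union of such
bundles over Hessenberg varieties (defined in \ref{hess}). Our purpose is to
give a short proof of the following theorem, due to Goresky, Kottwitz and
MacPherson \cite{GKM} when $|W|$ is invertible in~$k$.

\begin{theorem}\label{main}
Suppose that $|W|$ is invertible in $k$, or merely that $T$ is tame. Then
$\mathcal F_y(u)$ has a Hessenberg paving for every $y\in\apt$ and every
regular integral equivalued $u\in\mathfrak t$.
\end{theorem}

Their second theorem follows as well. A tame torus determines a conjugacy
class in the Weyl group (see \ref{bary}). Let $M$ be the centralizer of the
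maximal split subtorus $A_T$ of $T$. One calls $T$ \emph{weakly Coxeter} if
its class as a maximal torus of $M$ is the Coxeter class.

\begin{theorem}\label{cox}
If in Theorem \ref{main} the torus $T$ is weakly Coxeter, then
$\mathcal F_y(u)$ is paved by affine spaces.
\end{theorem}

The idea is as follows. As in \cite{GKM}, the pieces $S$ of the paving are
cut out by the orbits of a parahoric subgroup adapted to $T$. After
conjugation and scaling, $u$ becomes a power series
$\hat u(\pi)=u_0+u_1\pi+\cdots$ in a root $\pi$ of $\epsilon$, with $u_0$
regular semisimple. The substitution $\pi\mapsto c\pi$ need not preserve
$S$, because it moves $\hat u$. It does act on the total space $X$ of the
family obtained by replacing $\hat u(\pi)$ with $\hat u(z\pi)$,
$z\in\aff^1$, and at $c=0$ it contracts $X$ onto a Hessenberg variety. One
derivative, in which only $u_0$ appears, shows that $X\to\aff^1$ is smooth
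along that variety. This forces $X$ to be a bundle of affine spaces with $z$
as one of the coordinates, and $S$ is the locus $z=1$.

This argument takes the place of the central construction of \cite{GKM},
where $S$ is approximated by quotients by the Moy-Prasad subgroups
$\bg_{x,r}$ and the obstruction to lifting a point is analyzed at each depth
$r$. We need neither those subgroups, nor the Moy-Prasad isomorphisms, nor
the auxiliary bundles. The two other steps also become elementary. A
barycenter replaces the cohomological classification of maximal tori, and
Borel's fixed point theorem replaces the Chevalley restriction theorem for
$\la^*$ in characteristic $p$. No result of \cite{GKM} is assumed. Beyond
textbook facts on algebraic groups and smooth morphisms, we use only the
properties of parahoric subgroups listed in \ref{para}.

Several of the ingredients are borrowed. From \cite{GKM} come the pieces
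themselves, the recipe for the adapted parahoric subgroup, and the notion of
a good vector together with its use for transversality. De~Concini, Lusztig
and Procesi \cite{DLP} studied ordinary Springer fibers by showing that the
intersection with an orbit is smooth and then contracting it, and Precup
\cite{Pre} applied their method to Hessenberg varieties. In those papers the
action preserves the variety being paved. The same is true of loop rotation
when $u$ is homogeneous, as in Oblomkov and Yun \cite{OY}. What we add is
the passage to the family $X$, which makes the method work without
homogeneity. Section \ref{contr} is a variant of the theorem of
Bia{\l}ynicki-Birula \cite{BB} (see also \cite{BH,JS}), and we include its
proof. The change of variable in \ref{series} is the familiar link between
parahoric subgroups and periodic gradings (see \cite{RY}). Barycenters are a
standard tool in Galois descent for buildings, and the argument of
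\S\ref{goodness} is modeled on the use of torus fixed points by De~Mari,
Procesi and Shayman \cite{DPS}. The later accounts of the paving known to
us, among them \cite{Hik,OY} and the version in families in \cite{BHM},
quote or adapt the construction of \cite{GKM}.

The paper \cite{GKM} also treats vectors in an arbitrary representation of
$G$ and arbitrary Moy-Prasad lattices, and it computes the dimensions of the
pieces. This generality costs nothing here, and we adopt it in
\S\ref{general}.

\section{Good vectors and Hessenberg varieties}

In this section $V$ is a finite dimensional representation of $G$, with
weight spaces $V_\lambda$ for $\lambda\in X^*(A)$.

\subsection{Good vectors}\label{good}
For $y\in\apt$ and $t\in\mathbf R$ put
$F^t_yV=\bigoplus_{\lambda(y)\ge t}V_\lambda$. This subspace is stable under
the parabolic subgroup $P_y\supset A$ with Lie algebra $F^0_y\la$. We call
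$v\in V$ \emph{good} if
\begin{equation}\label{eq.good}
\la\cdot g^{-1}v+F^0_yV=V\qquad\text{for all $g\in G$ and $y\in\apt$.}
\end{equation}
The condition depends only on the $G$-orbit of $v$. It is the dual form of
the definition in \cite{GKM}, which asks that no non-zero unstable vector of
$V^*$ annihilate $\la\cdot v$. Indeed, the unstable vectors are exactly
those that annihilate some $gF^0_yV$.

\subsection{Hessenberg varieties}\label{hess}
A \emph{Hessenberg variety} is a closed subscheme, possibly empty, of the
form
\[
\{g\in G/P_y: g^{-1}v\in F^t_yV\}
\]
with $v$ good and $t\le0$. In this definition $G$ may be any connected
reductive group.

\subsection{Gradings}\label{graded}
Let $\mu\in X_*(A)$ and let $l$ be a positive integer. For $j\in\mathbf Z$
let $V[j]$ be the sum of the $V_\lambda$ with
$\langle\lambda,\mu\rangle\equiv j \pmod l$. Let $H\supset A$ be the
connected reductive subgroup of $G$ whose roots are the $\alpha$ with
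$\langle\alpha,\mu\rangle\equiv0\pmod l$. Its Lie algebra is $\la[0]$, and
it preserves each $V[j]$.

Suppose that $v\in V[m]$ is good in $V$, and let $h\in H$. Since
$\la[j]\cdot h^{-1}v\subset V[m+j]$, the equality \eqref{eq.good} breaks up
into the equalities
\begin{equation}\label{eq.graded}
\la[j]\cdot h^{-1}v+F^0_yV[m+j]=V[m+j]\qquad(j\in\mathbf Z,\ y\in\apt).
\end{equation}
The case $j=0$ says that $v$ is good in the representation $V[m]$ of $H$.

\section{Contracting actions}\label{contr}

\subsection{A criterion}\label{crit}
Let the multiplicative monoid $\aff^1$ act on a separated $k$-scheme $X$ of
finite type. The element $0$ acts as a retraction $\rho:X\to Z$ onto a
closed subscheme, and we assume that $\rho$ is an affine morphism. Let
$z:X\to\aff^1$ be equivariant, where $\aff^1$ acts on itself by
multiplication. We are going to prove the following statement.

\emph{If $z$ is smooth at every point of $Z$, then $Z$ is smooth, and
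$S=z^{-1}(1)$ is an iterated affine space bundle over $Z$. Zariski locally
on $Z$ there is an isomorphism $X\cong Z\times\aff^1\times\aff^n$ under
which $\rho$ and $z$ are the first two projections.}

\subsection{Homogeneous coordinates}
The action amounts to a grading $R=\bigoplus_{d\ge0}R_d$ of the sheaf of
algebras $R=\rho_*\mathcal O_X$. Here $R_0=\mathcal O_Z$, the ideal of $Z$
is $I=\bigoplus_{d>0}R_d$, and $z\in R_1$. The scheme $Z$ is a retract of
the smooth locus of $X$, so it is smooth by the infinitesimal lifting
criterion. Hence the graded module $I/I^2$ is locally free, and
$\Sym(I/I^2)=\bigoplus_i I^i/I^{i+1}$.

The class of $z$ in $I/I^2$ vanishes nowhere, because $dz$ vanishes nowhere
on $Z$. Locally on $Z$ we may therefore choose homogeneous elements
$\xi_1,\dots,\xi_n$ of $I$ such that $z,\xi_1,\dots,\xi_n$ is a basis of
$I/I^2$. The resulting graded homomorphism from a polynomial ring
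\[
R_0[z,\xi_1,\dots,\xi_n]\longrightarrow R
\]
is bijective on the successive quotients of the powers of the ideals of
positive degree. In degree $d$ the $(d+1)$-st powers of these ideals are
zero, so the homomorphism is itself bijective. This gives the local product
decomposition.

\subsection{Changes of coordinates}
Let $\xi'_1,\dots,\xi'_n$ be a second choice. If $\xi'_i$ has degree $d$,
then by homogeneity it is an $R_0$-linear combination of the $\xi_j$ of
degree $d$, plus a polynomial in $z$ and the $\xi_j$ of smaller degree. Now
set $z=1$. The coordinates of degree at most $d$ glue to define a scheme
$S_d$ over $Z$, and the transition functions of $S_d\to S_{d-1}$ are affine
linear. Thus $S_d\to S_{d-1}$ is a torsor under a vector bundle. Since
$S_0=Z$ and $S_d=S$ for large $d$, the criterion is proved.

\section{Pavings of generalized affine Springer fibers}\label{general}

\subsection{Parahoric subgroups and lattices}\label{para}
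We recall the standard facts that we need (see \cite{BT,PR}). Write
$U_\alpha:\mathbf G_a\to G$ for the root subgroups, and let $x,y\in\apt$.
\begin{enumerate}
\item The group $\bg_y$ is generated by $A(\oo)$ and the groups
$U_\alpha(\epsilon^n\oo)$ with $\alpha(y)+n\ge0$. The group $\bg_x\cap\bg_y$
is generated by $A(\oo)$ and those $U_\alpha(\epsilon^n\oo)$ that lie in
both $\bg_x$ and $\bg_y$.
\item We have $\bg=\bg_xN(F)\bg_y$. The $\bg_x$-orbits in $\mathcal F_y$ are
countably many smooth locally closed varieties, and the closure of each is a
finite union of orbits. The orbit of the base point is
$\bg_x/(\bg_x\cap\bg_y)$.
\end{enumerate}

Let $V$ be a finite dimensional representation of $G$ and put
$\bv=V\otimes_kF$. For $t\in\mathbf R$ the lattice
\[
\bv_{y,t}=\prod_{\lambda(y)+n\ge t}V_\lambda\epsilon^n
\]
is stable under $\bg_y$. For $v\in\bv$ we put
\[
\mathcal F_y(t,v)=\{g\in\mathcal F_y:g^{-1}v\in\bv_{y,t}\},
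\]
again with its reduced structure. When $V=\la$ we have
$\mathcal F_y(0,u)=\mathcal F_y(u)$.

\subsection{The statement}\label{statement}
Let $x\in\apt$, $s\in\mathbf R$ and $v\in\bv_{x,s}$. Write
$v=\sum v_{\lambda,n}\epsilon^n$ with $v_{\lambda,n}\in V_\lambda$. The
\emph{leading term} of $v$ is the vector
$v_0=\sum_{\lambda(x)+n=s}v_{\lambda,n}$ of $V$. The goal of this section is
the following assertion.

\emph{If $v_0$ is good and $t\le s$, then the intersection of
$\mathcal F_y(t,v)$ with each $\bg_x$-orbit is an iterated affine space
bundle over a Hessenberg variety.}

This yields a Hessenberg paving of $\mathcal F_y(t,v)$, since by
\ref{para}(2) the orbits can be listed so that every initial segment of the
list has closed union.

An element $\nu\in N(F)$ acts on $\apt$ in such a way that
$\nu\bg_y\nu^{-1}=\bg_{\nu y}$ and $\nu\bv_{y,t}=\bv_{\nu y,t}$. The map
$g\mapsto g\nu^{-1}$ therefore identifies $\mathcal F_y(t,v)$ with
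$\mathcal F_{\nu y}(t,v)$, and it takes the orbit of $\nu$ to the orbit of
the base point. As the hypotheses do not involve $y$, we need only consider
the orbit of the base point. We also assume until \ref{real} that $x$ and
$s$ are rational, as they will be in \S\ref{equi}.

\subsection{Passage to power series}\label{series}
Write $x=\mu/l$ and $s=m/l$ with $\mu\in X_*(A)$, $m\in\mathbf Z$ and $l$ a
positive integer, and adopt the notation of \ref{graded}. Let
$\pi^l=\epsilon$ and $b=\mu(\pi)$. Put
\[
K=b\,\bg_x\,b^{-1},\qquad K'=b\,(\bg_x\cap\bg_y)\,b^{-1},
\]
so that our orbit is $K/K'$. Conjugation by $b$ takes
$U_\alpha(\epsilon^n\oo)$ to $U_\alpha(\pi^j\oo)$, where $j=l(\alpha(x)+n)$.
Hence $K$ is the subgroup of $G(k[[\pi]])$ generated by $A(\oo)$ and the
$U_\alpha(\pi^j\oo)$ with $j\ge0$ and
$j\equiv\langle\alpha,\mu\rangle\pmod l$. Its Lie algebra is
$\prod_{j\ge0}\la[j]\pi^j$. For $K'$ one imposes the further condition
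$\alpha(y-x)\ge-j/l$. In what follows one may work modulo a high power of
$\pi$, so that $K$ and $K'$ become linear algebraic groups.

Looking at the generators, we see that for every $c\in k$ the endomorphism
$g(\pi)\mapsto g(c\pi)$ preserves $K$ and $K'$. For $c=0$ it retracts $K$
onto $H$, and $K'$ onto the parabolic subgroup $P=P_{y-x}$ of $H$. Thus the
monoid $\aff^1$ acts on $K/K'$, and $0$ acts as a retraction
\begin{equation}\label{eq.retr}
K/K'\longrightarrow H/P.
\end{equation}
This morphism is $H$-equivariant, hence locally trivial. Its fiber is a
homogeneous space under the unipotent group $\ker(K\to H)$, hence an affine
variety. So \eqref{eq.retr} is an affine morphism.

We treat the lattices in the same way. The operator $\pi^{-m}b$ takes
$V_\lambda\epsilon^n$ to $V_\lambda\pi^j$, where $j=l(\lambda(x)+n-s)$. It
therefore takes $\bv_{x,s}$ and $\bv_{x,s}\cap\bv_{y,t}$ to
\[
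L=\prod_{j\ge0}V[m+j]\,\pi^j\qquad\text{and}\qquad
L'=\prod_{j\ge0}F^{\,t-s-j/l}_{y-x}V[m+j]\,\pi^j .
\]
These are stable under $K$ and $K'$ respectively, both are stable under
$\pi\mapsto c\pi$, and $L/L'$ is finite dimensional. Put
$\hat v(\pi)=\pi^{-m}bv$. The condition $v\in\bv_{x,s}$ says exactly that
$\hat v(\pi)\in V[[\pi]]$, and the leading term $v_0$ is $\hat v(0)\in V[m]$.

\subsection{The family $X$}\label{family}
Consider
\[
X=\{(z,g)\in\aff^1\times K/K' : g(\pi)^{-1}\hat v(z\pi)\in L'\},
\]
the zero scheme of a section of the vector bundle associated to the
$K'$-module $L/L'$. Its fiber $S$ over $z=1$ has as underlying set the
intersection of $\mathcal F_y(t,v)$ with our orbit.

Substituting $c\pi$ for $\pi$ in the defining condition shows that $X$ is
stable under the action
\[
c\cdot(z,g(\pi))=(cz,g(c\pi))
\]
of $\aff^1$. The function $z$ is equivariant, and $0$ retracts $X$ onto
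\[
Z=X\cap(\{0\}\times H/P)=\{h\in H/P:h^{-1}v_0\in F^{\,t-s}_{y-x}V[m]\}.
\]
This retraction is affine, because \eqref{eq.retr} is affine and $X$ is
closed in $\aff^1\times K/K'$. Since $t-s\le0$, it follows from \ref{graded}
that $Z$ is a Hessenberg variety for $H$.

\subsection{Smoothness along $Z$}\label{smooth}
Let $h\in H$ represent a point of $Z$. Keep $z=0$ and differentiate the
section defining $X$ along $hK$ at $h$. The result is the map
\[
\Lie K\longrightarrow L/L',\qquad Y\longmapsto -Y\cdot h^{-1}v_0 .
\]
The vector $h^{-1}v_0$ does not involve $\pi$, so this map is the product
over $j\ge0$ of maps
\[
\la[j]\longrightarrow V[m+j]\big/F^{\,t-s-j/l}_{y-x}V[m+j].
\]
These are surjective by \eqref{eq.graded}, because $t-s-j/l\le0$. By the
Jacobian criterion, $z:X\to\aff^1$ is smooth at every point of $Z$.

Now \ref{crit} shows that $S$ is an iterated affine space bundle over the
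smooth variety $Z$. In particular $S$ is reduced. This proves
\ref{statement} for rational $x$ and $s$.

\subsection{Dimensions}
The same calculation gives the relative dimension of $X\to\aff^1$. When $S$
is not empty, it therefore has pure dimension
\[
\dim K/K'-\dim L/L'=
\dim\bla_x/(\bla_x\cap\bla_y)-\dim\bv_{x,s}/(\bv_{x,s}\cap\bv_{y,t}).
\]

\subsection{Irrational $x$ and $s$}\label{real}
A slight decrease of $t$ leaves $\bv_{y,t}$ unchanged, so we may suppose
that $t<s$. The hyperplanes $\alpha(x)+n=0$ and $\lambda(x)+n=s$, with
$\alpha$ a root, $\lambda$ a weight of $V$ and $n\in\mathbf Z$, form a
locally finite rational arrangement in $\apt\times\mathbf R$. Move $(x,s)$
to a rational point of the same facet, keeping $t<s$. This changes neither
$\bg_x$, nor $\bv_{x,s}$, nor $v_0$, and so \ref{statement} holds in
general.

\section{Equivalued elements}\label{equi}

From now on $T$ is tame and $u\in\mathfrak t$ is equivalued of valuation
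$s$. We may assume that $G$ has roots, since otherwise $\mathcal F_y$ is a
discrete set of points.

\subsection{A barycenter}\label{bary}
Let $E$ be the union of the fields $F_l=k((\epsilon^{1/l}))$, for $l$
invertible in $k$. Choose compatible primitive roots of unity $\zeta_l$, and
let $\tau$ be the automorphism of $E$ over $F$ with
$\tau(\epsilon^{1/l})=\zeta_l\epsilon^{1/l}$. Its fixed field is $F$. Since
$T$ splits over $E$, there exists $g\in G(E)$ with $gAg^{-1}=T$. Then
$g^{-1}\tau(g)$ lies in $N(E)$, and its image in $W$ represents the
conjugacy class attached to $T$. We claim that $g$ can be chosen so that
\begin{equation}\label{eq.const}
\tau(g)=g\dot w\qquad\text{with $\dot w\in N(k)$.}
\end{equation}

What we need is a fixed point of $\tau$ in the set
\[
\Xi=\{g\in G(E):gAg^{-1}=T\}/N(k).
\]
Since $N(E)=A(E)N(k)$, left multiplication by $T(E)$ makes $\Xi$ a torsor
under the abelian group $D=X_*(T)\otimes(E^\times/k^\times)$, compatibly
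with $\tau$. For $l$ invertible in $k$, Hensel's lemma shows that each
element of $E^\times$ has an $l$-th root in $E$, unique modulo $k^\times$.
Thus $D$ is uniquely $l$-divisible, and any $l$ points $\eta_i$ of $\Xi$
have a barycenter, namely the unique $\eta$ with $\sum_i(\eta_i-\eta)=0$ in
$D$. If $\xi\in\Xi$ has a representative in $G(F_l)$, then $\tau$ permutes
$\xi,\tau\xi,\dots,\tau^{l-1}\xi$ cyclically and so fixes their barycenter.
This proves the claim.

\subsection{The point $x$}\label{pointx}
Take $g$ as in \eqref{eq.const}, choose $l$ with $g\in G(F_l)$, and put
$\pi=\epsilon^{1/l}$. From $g=\tau^l(g)=g\dot w^l$ we get $\dot w^l=1$.
Hence $\dot w$ is semisimple, and is conjugate to an $l$-torsion element of
$A(k)$:
\[
\dot w=h\,\mu(\zeta_l)^{-1}h^{-1}\qquad(h\in G(k),\ \mu\in X_*(A)).
\]
Put $x=\mu/l$, $b=\mu(\pi)$ and $\gamma=ghb$. Then
$\tau(\gamma)=g\dot wh\mu(\zeta_l)b=\gamma$, so that $\gamma\in\bg$.

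\subsection{Proof of Theorem \ref{main}}
The element $a=\Ad(g^{-1})u$ lies in $\Lie(A)\otimes_kF_l$. That $u$ is
equivalued means that $m=ls$ is an integer and that
\[
a=\pi^m(a_0+a_1\pi+\cdots),
\]
where $a_i\in\Lie(A)$ and no root vanishes on $a_0$. Put
$v=\Ad(\gamma^{-1})u\in\bla$. Then
\[
\pi^{-m}\Ad(b)v=\Ad(h^{-1})(a_0+a_1\pi+\cdots).
\]
By the end of \ref{series}, $v$ lies in $\bla_{x,s}$ and has leading term
$\Ad(h^{-1})a_0$. We show in \S\ref{goodness} that this vector is good.
Therefore \ref{statement} provides a Hessenberg paving of
$\mathcal F_y(t,u)=\gamma\,\mathcal F_y(t,v)$ for every $t\le s$. If $u$ is
integral then $s\ge0$, and the case $t=0$ is Theorem \ref{main}.

\subsection{Proof of Theorem \ref{cox}}
As in \cite{GKM}, the point is to make $\dot w$ regular. After conjugating
$T$ by an element of $\bg$, we may assume that $A_T\subset A$. Then $M$ is a
Levi subgroup over $k$, with Lie algebra $\mathfrak m$ and semisimple rank
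$r$, say. Carrying out \ref{bary} in $M$, we obtain $g$ for which $\dot w$
lifts a Coxeter element $w$ of $M$.

For $\nu\in X_*(A_T)$, replacing $g$ by $g\nu(\epsilon^{1/n})$ replaces
$\dot w$ by $\dot w\nu(\zeta_n)$. The elements $\nu(\zeta_n)$ are dense in
$A_T$, which commutes with $\dot w$ and acts on $\la/\mathfrak m$ through
non-trivial characters. We may therefore arrange that $\dot w$ has no
non-zero fixed vector in $\la/\mathfrak m$.

We count the fixed vectors in $\mathfrak m$ in the manner of Kostant
\cite{Kos}. A Coxeter element has $r$ orbits on the roots and fixes no
non-zero vector in their real span \cite[V.6.2 and VI.1.11]{Bou}. Each orbit
of root spaces contributes at most one dimension. The contribution of
$\Lie(A)$ is $\dim A-r$, because the order of $w$ divides that of $\dot w$
and so is invertible in $k$. Hence the fixed space of $\dot w$ in $\la$ has
dimension at most $\dim A$.

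By \ref{pointx} this fixed space is conjugate to $\la[0]=\Lie H$. Thus
$H=A$, and each $Z$ in \ref{family} is empty or a point. By \ref{crit} each
non-empty $S$ is an affine space.

\section{Regular semisimple elements are good}\label{goodness}

Let $a_0\in\Lie(A)$ be an element on which no root vanishes; the
characteristic of $k$ is arbitrary. Then $[\la,a_0]$ is the sum
$\mathfrak r$ of all the root spaces. Each subspace $\Ad(g)F^0_y\la$
contains the Lie algebra of a Borel subgroup. To see that $a_0$ and its
conjugates are good, it is therefore enough to show that
\[
\mathfrak r+\Lie B=\la
\]
for every Borel subgroup $B$.

The $B$ for which this fails form a closed $A$-stable subset of the flag
variety. If that subset were not empty, Borel's fixed point theorem would
give a point of it fixed by $A$, that is, a Borel subgroup containing $A$.
But for such a subgroup the equality holds, since
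$\mathfrak r+\Lie(A)=\la$. This completes the proof of both theorems.

\end{document}
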